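\documentclass[10pt,a4paper]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{times,amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rat}{\operatorname{ratio}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The optimal ellipticity ratio for nonnegativity of fundamental solutions of higher order elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grunau, Romani and Sweers showed that in every dimension $n\ge 2m+2$ some elliptic operator of order $2m\ge4$ with constant coefficients has a sign changing fundamental solution. We determine how far from $(-\Delta)^m$ such an operator has to be. For all but finitely many pairs $(n,m)$ we find the exact largest ratio between the maximum and the minimum of the symbol on the unit sphere which forces the fundamental solution to be nonnegative. The extremal symbols are built from Chebyshev polynomials. The optimal ratio is $\cos^{-2}\frac{\pi}{n-3}$ for fourth order operators in dimensions $n\ge25$, and $\frac m{m-1}$ for $n=2m+3$ and every $m\ge2$. For the finitely many remaining pairs we obtain bounds, but not the exact value.
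\end{abstract}

\section{Introduction and main results}

\paragraph{Operators and fundamental solutions.}
Let $m\ge2$ and $n>2m$. By a \emph{symbol} we mean a real homogeneous polynomial $Q$ of degree $2m$ on $\R^n$ which is positive away from the origin. The elliptic operator $L=(-1)^mQ(\partial_1,\dots,\partial_n)$ has exactly one even fundamental solution which is homogeneous of degree $2m-n$, see \cite[Proposition 2.2]{GRS}. It is smooth on $\R^n\setminus\{0\}$ and is given, in the sense of tempered distributions, by
\[
K_Q(x)=\frac1{(2\pi)^n}\int_{\R^n}\frac{e^{ix\cdot\xi}}{Q(\xi)}\,d\xi .
\]

\paragraph{Positivity questions.}
For $Q=|\xi|^{2m}$ the function $K_Q$ is positive, and by continuity so it is for nearby symbols. The usual measure of the deviation from this model is the quotient of the ellipticity constants,
\[
\rat(Q):=\max_{|\xi|=1}Q(\xi)\Big/\min_{|\xi|=1}Q(\xi).
\]
We ask for the value of
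\[
\kappa(n,m):=\sup\big\{\kappa\ge1:\ K_Q\ge0\ \text{ for every symbol $Q$ with } \rat(Q)\le\kappa\big\}.
\]
Since $K_Q$ is always positive somewhere \cite[Theorem 2.3]{GRS}, a negative value means a change of sign in every neighbourhood of the pole.

\paragraph{Previous results.}
The first sign changing examples are due to Maz'ya and Nazarov \cite{MN} and to Davies \cite{Davies}, who also raised the problem of recognising them from the symbol. Grunau, Romani and Sweers \cite[Corollaries 1.4 and 1.6]{GRS} found the exact range of dimensions. In the present notation their result reads
\begin{equation}\label{GRSthm}
\kappa(2m+1,m)=\infty,\qquad \kappa(n,m)<\infty\quad\text{for } n\ge2m+2 .
\end{equation}
For $m=2$ they evaluated $K_Q$ on the axis of a family of axially symmetric symbols \cite[Proposition 3.2]{GRS}. That formula yields $\kappa(n,2)\le\cos^{-2}\frac\pi{n-3}$.

There is a parallel line of work in convex geometry. The inequality $K_Q\ge0$ says that $\{Q\le1\}$ is a $2m$-intersection body in the sense of Koldobsky. His results \cite[Chapter 4]{Kol}, see also \cite{GKS}, imply that $K_Q\ge0$ if $Q$ is convex and $n\le2m+3$. We are not aware of an earlier determination of $\kappa(n,m)$ for any $n\ge2m+2$.

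\paragraph{Aim and results.}
Our aim is to replace the finiteness in \eqref{GRSthm} by the exact value. Put $k:=n-2m$ and define numbers $w(l)\ge0$, $l\in\Z$, and a function $\Phi$ on $[0,1)$ by
\begin{equation}\label{defw}
\sum_{l\in\Z}w(l)z^l=\frac{(1+z)^{n-2}}{z^{m-1}(1-z)^k}\quad(0<|z|<1),\qquad
\Phi(\rho):=\sum_{j=0}^\infty(-\rho)^jw(mj).
\end{equation}
Let
\[
\rho_*:=\inf\{\rho\in(0,1):\Phi(\rho)<0\},\qquad \kappa_*(n,m):=\Big(\frac{1+\rho_*}{1-\rho_*}\Big)^2,
\]
with $\kappa_*:=\infty$ if the set is empty. The extremal symbols will be
\begin{equation}\label{Qrho}
Q_\rho(\xi',\xi_n):=(1+\rho^2)|\xi|^{2m}+2\rho\Re\big(|\xi'|+i\xi_n\big)^{2m},\qquad \rat(Q_\rho)=\Big(\frac{1+\rho}{1-\rho}\Big)^2 .
\end{equation}

\begin{thm}\label{thm:main}
There is an absolute constant $n_0$ such that for all $m\ge2$ and all $n\ge\max\{2m+2,n_0\}$
\[
\kappa(n,m)=\kappa_*(n,m)<\infty .
\]
More precisely, $K_Q\ge0$ for every symbol with $\rat(Q)\le\kappa_*(n,m)$, while $K_{Q_\rho}$ changes sign for suitable $\rho>\rho_*$ arbitrarily close to $\rho_*$.
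\end{thm}

As $n_0$ does not depend on $m$, only finitely many pairs $(n,m)$ with $n\ge2m+2$ are left out. In three families both the constant and the range are explicit.

\begin{thm}\label{thm:explicit}
The conclusion of Theorem \ref{thm:main} holds in the following cases.
\begin{enumerate}[i)]
\item If $m=2$ and $n\ge25$, with $\kappa(n,2)=\cos^{-2}\dfrac{\pi}{n-3}$.
\item If $n=2m+3$ and $m\ge2$, with $\kappa(2m+3,m)=\dfrac m{m-1}$.
\item If $n=2m+2$ and $m\ge30$, with $\kappa(2m+2,m)=\Big(1-2^{1-2m}\dbinom{2m}m\Big)^{-1}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:asymp}
Let $z_m$ be the first positive zero of $E_m(z):=\sum_{j\ge0}(-z)^j/(mj+m-1)!$. Then, for fixed $m\ge2$,
\[
\kappa(n,m)=1+\frac{4z_m+o(1)}{(2n)^m}\qquad(n\to\infty).
\]
\end{cor}

The next estimate has no exceptional pairs.

\begin{prop}\label{prop:bounds}
For all $m\ge2$ and $n\ge2m+2$,
\[
\Big(\frac{2w(m)+w(0)}{2w(m)-w(0)}\Big)^2\le\kappa(n,m)\le\kappa_*(n,m).
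\]
\end{prop}

We expect that $\kappa=\kappa_*$ for every pair, for instance that $\kappa(6,2)=4$, but we have not been able to prove this. We have also not computed $n_0$. For any given pair, Proposition \ref{prop:crit} provides a sufficient condition for equality which involves only the numbers $w(l)$.

In Section \ref{sec:basic} we write $K_Q$ as an average of contour integrals over planes, prove the upper bounds and settle $n=2m+3$. For $m=2$, treated in Section \ref{sec:two}, single planes may give a negative contribution. We remove this obstacle by tilting the common axis of the planes. For $m\ge3$, treated in Section \ref{sec:higher}, the main tool is an inequality which compares a bounded trigonometric polynomial with all its compositions with Chebyshev polynomials.

\paragraph{Notation.}
Throughout, $k=n-2m\ge2$ and $x_+=\max\{x,0\}$. The Chebyshev polynomials are denoted by $T_j$, so that $T_j(\cos\alpha)=\cos j\alpha$. For a unit vector $e$, $S_e$ is the unit sphere of $e^\perp$ and $d\omega$ its surface measure.

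\section{Basic observations}\label{sec:basic}

\subsection{Reduction to planes}

The following is a variant of the classical plane wave formulae \cite{John}. For odd $k$ and $v=e$ it is \cite[Theorem 1.2]{GRS}, and a related formula for star bodies is in \cite{GKS}. We shall need the freedom to choose $v\ne e$.

\begin{lem}\label{lem:slice}
Let $|e|=1$ and $e\cdot v=1$. For $\omega\in S_e$ put $q_\omega(t):=Q(\omega+tv)$. Then, for small $\delta>0$,
\[
K_Q(e)=\frac{(k-1)!}{(2\pi)^n}\int_{S_e}I(q_\omega)\,d\omega,\qquad\text{where}\quad I(q):=\Re\int_{\R+i\delta}\frac{(-it)^{-k}}{q(t)}\,dt .
\]
\end{lem}

\begin{proof}
Choose $\delta$ so that no $q_\omega$ vanishes in $|\Im t|\le\delta$. In the coordinates $\xi=r(\omega+tv)$, $r>0$, we have $d\xi=r^{n-1}dr\,dt\,d\omega$. The function $e^{-\eps r^2}/Q(\xi)$ is integrable, and its inverse Fourier transform at a point $x$ with $x\cdot v>0$ equals
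\[
\frac1{(2\pi)^n}\int_{S_e}\int_0^\infty r^{k-1}e^{irx\cdot\omega-\eps r^2}\int_{\R+i\delta}\frac{e^{irt\,x\cdot v}}{q_\omega(t)}\,dt\,dr\,d\omega .
\]
The inner integral is $O(e^{-\delta r\,x\cdot v})$. Hence, as $\eps\downarrow0$, this expression converges locally uniformly in $\{x\cdot v>0\}$. It also converges to $K_Q$ as a distribution. Now put $x=e$, use $\int_0^\infty r^{k-1}e^{irt}dr=(k-1)!\,(-it)^{-k}$, and recall that $K_Q$ is real.
\end{proof}

For $v=e$ we pass to the great circle and put $u(\psi):=Q(\omega\cos\frac\psi2+e\sin\frac\psi2)$. This is a positive trigonometric polynomial of degree at most $m$.

\begin{lem}\label{lem:circle}
If $v=e$ and $1/u(\psi)=\sum_lc_le^{-il\psi}$, then $I(q_\omega)=4^{1-m}\pi\sum_lw(l)\Re c_l$.
\end{lem}

\begin{proof}
Substitute $t=\tan\frac\psi2$ and $z=e^{i\psi}$. Then
\[
q_\omega=(1+t^2)^mu,\qquad -it=\frac{1-z}{1+z},\qquad 1+t^2=\frac{4z}{(1+z)^2},\qquad dt=\frac{1+t^2}2\,\frac{dz}{iz}.
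\]
The line $\R+i\delta$ becomes a circle which can be deformed into $|z|=1-\delta'$ with small $\delta'>0$. Thus
\[
I(q_\omega)=\frac{4^{1-m}}2\Re\oint\Big(\sum_lw(l)z^l\Big)\Big(\sum_lc_lz^{-l}\Big)\frac{dz}{iz}.\qedhere
\]
\end{proof}

\subsection{The extremal symbols}

We shall use the expansion
\begin{equation}\label{poisson}
\frac{1-\rho^2}{1+\rho^2+2\rho p}=1+2\sum_{j\ge1}(-\rho)^jT_j(p),\qquad -1\le p\le1,\quad 0\le\rho<1 .
\end{equation}

\begin{prop}\label{prop:upper}
The number $K_{Q_\rho}(e_n)$ is a positive multiple of $\Phi(\rho)$. In particular $\kappa\le\kappa_*$. If $m=2$, $k=3$ or $k=2$, then $\kappa_*$ is given by the corresponding expression in Theorem \ref{thm:explicit}, for all $m\ge2$ and $n\ge2m+2$.
\end{prop}

\begin{proof}
For $Q_\rho$ and $e=e_n$ we have $u=1+\rho^2+2\rho\cos m\psi$ for every $\omega$. Since $w(l)=0$ for $l\le-m$, the first claim follows from \eqref{poisson} and Lemmas \ref{lem:slice} and \ref{lem:circle}.

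If $m=2$, then $Q_\rho$ is a multiple of $|\xi'|^4+2\cos(2\gamma)|\xi'|^2\xi_n^2+\xi_n^4$, where $\cos\gamma=\frac{1-\rho}{1+\rho}$. By \cite[Proposition 3.2]{GRS}, $K_{Q_\rho}(e_n)$ has the sign of $\sin((n-3)\gamma)$.

If $k=3$, letting $\delta\downarrow0$ gives
\begin{equation}\label{kthree}
I(q)=-\frac\pi2\Big(\frac1q\Big)''(0).
\end{equation}
For $Q_\rho$ this has the sign of $q_\omega''(0)=2m\big(1+\rho^2-2(2m-1)\rho\big)$. It is negative exactly when $\rat(Q_\rho)>\frac m{m-1}$.

If $k=2$, then $w(l)=\sum_y\binom{2m}{m+y}(l-y)_+$. Hence $w(0)=\frac m2\binom{2m}m$ and $w(l)=4^ml$ for $l\ge m$. So $\Phi(\rho)=\frac m2\binom{2m}m-m4^m\rho(1+\rho)^{-2}$, and
\begin{equation}\label{ktwo}
1-\frac1{\kappa_*}=\frac{4\rho_*}{(1+\rho_*)^2}=2^{1-2m}\binom{2m}m .\qedhere
\end{equation}
\end{proof}

It remains to prove that $\rat(Q)\le\kappa_*$ implies $K_Q\ge0$. By homogeneity it suffices to consider $K_Q(e)$ with $|e|=1$.

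\subsection{The dimension $\boldsymbol{n=2m+3}$}

\begin{proof}[Proof of Theorem \ref{thm:explicit} ii)]
Let $\rat(Q)\le\frac m{m-1}$. After multiplication by a constant, $Q=(2m-1)|\xi|^{2m}+P$ with $|P(\xi)|\le|\xi|^{2m}$. By a theorem of Banach \cite{Banach}, a homogeneous polynomial on a Euclidean space has the same norm as its symmetric multilinear form. Therefore
\[
\nabla^2P\ge-2m(2m-1)|\xi|^{2m-2}\,\mathrm{Id},\qquad\text{while}\qquad \nabla^2|\xi|^{2m}\ge2m|\xi|^{2m-2}\,\mathrm{Id}.
\]
Thus $Q$ is convex, and Koldobsky's result quoted above applies.

For completeness we give the argument. The function $F(t):=\int_{e^\perp}e^{-Q(\eta+te)}d\eta$ is even, and it is log-concave by Pr\'ekopa's theorem on marginals of log-concave functions \cite{Prekopa}. Hence $F''(0)\le0$. With $v=e$, polar coordinates in $e^\perp$ give
\[
F''(0)=\frac1{2m}\int_{S_e}\Big(\frac{2q_\omega'(0)^2}{q_\omega(0)^3}-\frac{q_\omega''(0)}{q_\omega(0)^2}\Big)d\omega=\frac1{2m}\int_{S_e}\Big(\frac1{q_\omega}\Big)''(0)\,d\omega .
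\]
By \eqref{kthree} and Lemma \ref{lem:slice}, $K_Q(e)\ge0$.
\end{proof}

\section{Nonnegative fundamental solutions for $\boldsymbol{m=2}$}\label{sec:two}

For $m=2$ and $v=e$ one cannot expect $I(q_\omega)\ge0$ on each plane. For example, if $n=7$ and $u=3+\cos(2\psi+\alpha)$, then $\max u/\min u=\kappa_*$, but \eqref{kthree} has the sign of $(1-\cos\alpha)(1-5\cos\alpha)$. We show that for $n\ge25$ a suitable $v$ makes all planar contributions nonnegative.

In this section $m=2$, $a:=n-3=k+1\ge22$, $\gamma_*:=\pi/a$, and $\rat(Q)\le\cos^{-2}\gamma_*$. We shall use that
\begin{equation}\label{numbers}
\sin\gamma_*<0.143,\qquad\cos^2\gamma_*>0.979,\qquad\frac{1+k\sin^2\gamma_*}{2\cos\gamma_*}<0.73 .
\end{equation}

\subsection{Tilting the axis}

Fix a unit vector $e$ and put $\nu:=(k\sin^2\gamma_*)^{-1}$. Let $v$ minimise the positive, $2$-homogeneous function
\[
|\xi|^{2+2\nu}\,Q(\xi)^{-\nu/2}\qquad\text{on the hyperplane }\{e\cdot\xi=1\}.
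\]
Fix $\omega\in S_e$. Let $t_1,t_2$ be the zeros of $q_\omega$ in the upper half plane, and write $|\omega+tv|^2=|v|^2|t-t_c|^2$ for real $t$, with $\Im t_c>0$. The logarithmic derivative of the above function at $v$ in the direction $\omega$ vanishes. This means that
\[
(1+\nu)\Re t_c=\tfrac\nu2\Re(t_1+t_2).
\]
After a translation, a dilation and possibly a reflection of the real $t$-axis we may assume that
\[
t_1=b+i(1-\eps),\qquad t_2=-b+i(1+\eps),\qquad b\ge0,\quad0\le\eps<1 .
\]
In the new variable the former origin is the point
\begin{equation}\label{tzero}
t_0=(1+\nu)\Re t_c ,
\end{equation}
and $I(q_\omega)$ is a positive multiple of
\[
J:=\Re\int_{\R+i\delta}\frac{(-i(t-t_0))^{-k}}{q(t)}\,dt,\qquad q(t):=\prod_{j=1,2}(t-t_j)(t-\overline{t_j}).
\]
Define angles $A,B,\gamma\in[0,\frac\pi2]$ by
\[
\tan A=b,\qquad B=\arg(b+i\eps),\qquad\cos\gamma=\sqrt{1-\eps^2}\,\cos A,
\]
with $B=0$ if $b=\eps=0$. Put
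\[
y:=\frac{\sin\gamma}{\sin\gamma_*},\qquad X:=y\cos B=\frac{\sin A}{\sin\gamma_*},\qquad Y:=y\sin B=\frac{\eps\cos A}{\sin\gamma_*},\qquad\tau:=k(t_0-b\eps)\cos^2A .
\]
The hypothesis on $\rat(Q)$ enters only through the next lemma.

\begin{lem}\label{lem:tilt}
We have $y\le1$ and $|\tau-XY|\le0.73\min\{1-y^2,\frac12\}$.
\end{lem}

\begin{proof}
\textbf{Step 1.} For real $t$ let $f_1:=(1+\eps)|t-t_1|^2$ and $f_2:=(1-\eps)|t-t_2|^2$. Then
\[
\tfrac12(f_1+f_2)=(t-b\eps)^2+\ell^2,\qquad\ell^2:=(1+b^2)(1-\eps^2).
\]
The substitution $t=b\eps+\ell\tan\frac\psi2$ gives
\[
\frac{f_2-f_1}{f_1+f_2}=\eps\cos\psi+\frac{b(1-\eps^2)}\ell\sin\psi,
\]
which has amplitude $\sin\gamma$. Let $r$ be the hyperbolic distance between $t_c$ and $b\eps+i\ell$. Then $|t-t_c|^2/(f_1+f_2)$ is a constant multiple of $1-\tanh r\cos(\psi-\psi_c)$ for some $\psi_c$, and
\begin{equation}\label{shift}
|\Re t_c-b\eps|\le\ell\sinh r .
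\end{equation}
After a shift of $\psi$, the function $\sqrt{q(t)}/|t-t_c|^2$ is therefore a constant multiple of
\[
F(\psi):=\frac{\sqrt{1-\sin^2\gamma\cos^2\psi}}{1-h_1\cos\psi-h_2\sin\psi},\qquad h_1^2+h_2^2=\tanh^2r .
\]
By assumption, $\max F/\min F\le1/\cos\gamma_*$.

\textbf{Step 2.} The numerator of $F$ is $\pi$-periodic. Comparing the extremal points of the denominator, we find $e^{2r}\le1/\cos\gamma_*$.

Next, write $|h_1|=\tanh r_1$ and $|h_2|=\tanh r_2/\cosh r_1$. Then $\cosh r=\cosh r_1\cosh r_2$, so $r\le r_1+r_2$. The numerator of $F$ is at least $|\sin\psi|$, and it equals $\cos\gamma$ at $0$ and $\pi$. Hence
\[
\max F\ge\frac1{\sqrt{1-h_1^2}-|h_2|},\qquad\min F\le\frac{\cos\gamma}{1+|h_1|},
\]
and so
\[
\frac{\cos\gamma}{\cos\gamma_*}\ge\frac{e^{r_1}}{1-\tanh r_2}\ge e^{r_1+r_2}\ge e^r .
\]
In particular $y\le1$. The two bounds for $r$ give
\[
\cos\gamma\,\sinh r\le\min\Big\{\frac{\cos^2\gamma-\cos^2\gamma_*}{2\cos\gamma_*},\ \frac{1-\cos\gamma_*}{2\sqrt{\cos\gamma_*}}\Big\}\le\frac{\sin^2\gamma_*}{2\cos\gamma_*}\min\Big\{1-y^2,\frac12\Big\}.
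\]

\textbf{Step 3.} We have $k\nu b\eps\cos^2A=XY$ and $\ell\cos^2A=\cos\gamma$. Thus \eqref{tzero} and \eqref{shift} yield
\[
|\tau-XY|=k(1+\nu)|\Re t_c-b\eps|\cos^2A\le\frac{1+k\sin^2\gamma_*}{\sin^2\gamma_*}\cos\gamma\,\sinh r .
\]
The claim follows from Step 2 and \eqref{numbers}.
\end{proof}

\subsection{The sign of the planar integrals}

\begin{proof}[Proof of Theorem \ref{thm:explicit} i)]
By Lemma \ref{lem:slice} it suffices to show $J\ge0$. Define $\vartheta_1,\vartheta_2\in(-\frac\pi2,\frac\pi2)$ by
\[
\tan\vartheta_1=\frac{b-t_0}{1-\eps}=b-\frac{t_0-b\eps}{1-\eps},\qquad
\tan\vartheta_2=\frac{b+t_0}{1+\eps}=b+\frac{t_0-b\eps}{1+\eps},
\]
and let $\eta_j:=k(\vartheta_j-A)$ and $\eta:=\max\{|\eta_1|,|\eta_2|\}$. Lemma \ref{lem:tilt} gives $\eps\le\sin\gamma_*$ and $A\le\gamma_*$. Together with \eqref{numbers} and $0\le XY\le y^2/2$, it also gives
\begin{equation}\label{eta}
-0.365\le\tau\le0.615,\qquad\eta\le1.2\,|\tau|<0.74,\qquad\eta_1\tau\le0\le\eta_2\tau .
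\end{equation}
Moreover $aA\le\pi X$, since $\arcsin$ is convex on $[0,1]$. Put $\vartheta:=\max\{|\vartheta_1|,|\vartheta_2|\}$, so that $A\le\vartheta\le A+\eta/k$.

\textbf{Step 1: the case $a\vartheta+A\le\frac\pi2$.} Let $z_0:=-i(t-t_0)$ and $z_j:=-i(t-\overline{t_j})$ for $j=1,2$. By the residue theorem, $J$ is the real part of $2\pi i$ times the divided difference of $-z_0^{-k}z_1^{-1}z_2^{-1}$ at $t_1,t_2$. Hence
\[
J=2\pi\int_0^1\Re\Big[\frac1{z_0^kz_1z_2}\Big(\frac k{z_0}+\frac1{z_1}+\frac1{z_2}\Big)\Big]_{t=t_1+s(t_2-t_1)}\,ds .
\]
On this segment $|\arg z_0|\le\vartheta$, $\arg z_1\in[0,A]$ and $\arg z_2\in[-A,0]$. Each of the three summands therefore has an argument of modulus at most $a\vartheta+A\le\frac\pi2$. So $J\ge0$.

From now on let $a\vartheta+A>\frac\pi2$. Since $\frac{a+1}a\le\frac ak\le\frac{22}{21}$, we obtain
\begin{equation}\label{large}
aA+\eta>1.49,\qquad\text{and hence}\qquad aA>0.75>\eta .
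\end{equation}
In particular $b>0$, and the poles $t_1,t_2$ are simple. We have
\[
q'(t_1)=-8(1-\eps)(b-i\eps)(1-ib),\qquad q'(t_2)=8(1+\eps)(b-i\eps)(1+ib).
\]
The residue theorem now gives
\begin{equation}\label{twoterms}
J=\frac{\pi\cos A}{4|b+i\eps|}\big(M_1\sin\Theta_1+M_2\sin\Theta_2\big),
\end{equation}
where
\[
M_j:=\frac{|t_j-t_0|^{-k}}{\Im t_j},\qquad\Theta_1:=aA+B+\eta_1,\qquad\Theta_2:=aA-B+\eta_2 .
\]
By \eqref{large}, $\Theta_1>0$ and $\Theta_1+\Theta_2>0$.

\textbf{Step 2: $\Theta_1\le\pi$ and $\Theta_2\le\pi$.} We use the concavity of $\arctan$ on $[0,\infty)$. First, $\eta_2\le\tau_+\le B+0.73(1-y^2)$, because $XY\le B$. Hence $\Theta_2\le\pi y+0.73(1-y^2)\le\pi$.

If $\vartheta_1<0$, then $\Theta_1<A+B<\pi$. Otherwise
\[
\eta_1\le-\frac\tau{1-\eps}\le-XY+0.86(1-y^2).
\]
On $[0,\frac\pi2]$ one has $B-\sin B\cos B\le\frac\pi2(1-\cos B)$. Indeed, the difference of the two sides vanishes at both endpoints, and its derivative $\sin B\,(\frac\pi2-2\sin B)$ is first positive and then negative. It follows that $B-XY\le\frac\pi2(1-\cos B)+\frac12(1-y^2)$, and therefore
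\[
\Theta_1\le\pi y\cos B+\tfrac\pi2(1-\cos B)+1.36(1-y^2)\le\pi\max\{y,\tfrac12\}+1.36(1-y^2)\le\pi .
\]
If $\Theta_2\ge0$, both terms in \eqref{twoterms} are nonnegative and we are done.

\textbf{Step 3: the case $\Theta_2<0$.} We claim that
\begin{equation}\label{claim}
\Theta_1-\Theta_2=2B+\eta_1-\eta_2\le\pi\qquad\text{and}\qquad\eps+bt_0\ge0 .
\end{equation}
The first inequality gives $0<-\Theta_2<\Theta_1\le\pi+\Theta_2$, whence $\sin\Theta_1\ge|\sin\Theta_2|$. The second gives $|t_1-t_0|\le|t_2-t_0|$, whence $M_1\ge M_2$. So \eqref{claim} implies $J\ge0$.

If $\tau\ge0$, then $\eta_1\le0\le\eta_2$ and $t_0\ge0$, and \eqref{claim} is clear.

Let $\tau<0$. By \eqref{eta} and \eqref{large} we have $\eta<0.44$ and $aA>1.05$. Thus $\cos B\ge X>\frac13$, so $B<1.24$. If $B\le\frac\pi4$, then $2B+2\eta<\pi$. If $B>\frac\pi4$, then $XY>\frac19$, so $|\tau|<0.254$ and $\eta<0.31$. Again $2B+2\eta<3.1<\pi$. Finally, $\Theta_2<0$ implies $B>aA-\eta>0.6$, so $\eps>0.6\,b$, whereas $t_0\ge-0.365/(0.979\,k)>-0.02$. This proves \eqref{claim}.
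\end{proof}

\section{Operators of higher order}\label{sec:higher}

\subsection{An inequality for compositions with Chebyshev polynomials}

Let $p$ be a real trigonometric polynomial of degree at most $m$ with $|p|\le1$. For $j\ge1$ and real $s\in[-m,m]$ write
\[
T_j(p(\psi))=\sum_{|l|\le mj}c_{j,l}\,e^{-il\psi},\qquad d_j(s):=m-s-\frac2j\sum_l(l-js)_+\Re c_{j,l}.
\]
All $d_j$ vanish for $p=\cos m\psi$, and $d_1\ge0$ is an inequality of Bernstein's type. The next lemma shows that $d_1$ controls every $d_j$. The idea of deriving such a positivity from the zeros of a one-parameter family of entire functions was suggested by the work of Stahl \cite{Stahl} and Hein\"avaara \cite{Hei} on trace functions of matrix pencils. Their results are not used.

\begin{lem}\label{lem:key}
For all $j\ge1$ and $s\in[-m,m]$ one has $0\le d_j(s)\le\min\{j^2d_1(s),\,2(m-s)\}$.
\end{lem}

\begin{proof}
As $d_j(m)=0$, let $s<m$. Fix $|\zeta|<1$ and consider the entire function
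\[
E(\psi):=1-2\zeta e^{is\psi}p(\psi)+\zeta^2e^{2is\psi}.
\]
Since $s\ge-m$, we have $|E(\psi)|\le Ce^{(m-s)\Im\psi}$ for $\Im\psi\ge0$. In a strip around the real axis,
\[
\log E(\psi)=-2\sum_{j\ge1}\frac{\zeta^j}je^{ijs\psi}T_j(p(\psi))=\sum_{j,l}b_{j,l}\,e^{i(js-l)\psi},\qquad b_{j,l}:=-\frac2j\zeta^jc_{j,l},
\]
with exponential convergence. The function
\[
h(x+iy):=\Re\sum_{j,l}b_{j,l}\,e^{i(js-l)x-|js-l|y}
\]
is bounded and harmonic for $y>0$, and it equals $\log|E|$ for $y=0$. So $\log|E|-h-(m-s)y$ is subharmonic and bounded above in the upper half plane, and it vanishes on the boundary. By the Phragm\'en--Lindel\"of principle it is nonpositive. Differentiating with respect to $y$ at the origin, we get
\[
2\Re\sum_{j,l}(l-js)_+\,b_{j,l}\le m-s .
\]
In other words,
\[
1+2\Re\sum_{j\ge1}a_j\zeta^j\ge0\quad\text{for all }|\zeta|<1,\qquad\text{where } a_j:=\frac2{j(m-s)}\sum_l(l-js)_+c_{j,l}.
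\]
By Herglotz' theorem, $a_j=\int e^{-ij\alpha}d\mu(\alpha)$ for a probability measure $\mu$. Hence
\[
d_j(s)=(m-s)\int(1-\cos j\alpha)\,d\mu(\alpha),
\]
and it remains to note that $0\le1-\cos j\alpha\le\min\{j^2(1-\cos\alpha),2\}$.
\end{proof}

\subsection{A criterion for optimality}

For $s\in\Z$ put $\beta(s):=w(s+1)-2w(s)+w(s-1)$, so that
\[
\sum_s\beta(s)z^s=z^{-m}(1+z)^{n-2}(1-z)^{2-k},\qquad w(l)=\sum_{y\ge-m}\beta(y)(l-y)_+ .
\]
Both $w$ and $\beta$ are nonnegative and log-concave, being convolutions of such sequences. The sequence $w$ is nondecreasing, and so is $\beta$ if $k\ge3$. We also need
\begin{equation}\label{betaj}
\beta_j(s):=w(js+j)-2w(js)+w(js-j)=\sum_{|i|<j}(j-|i|)\,\beta(js+i).
\end{equation}
The weights in the last sum add up to $j^2$.

Let $0<\rho<1$ and $\rat(Q)\le(\frac{1+\rho}{1-\rho})^2$. After multiplication by a constant, $(1-\rho)^2\le Q\le(1+\rho)^2$ on the unit sphere. Take $v=e$. On each great circle, $u=1+\rho^2+2\rho p$ with $p$ as in Lemma \ref{lem:key}. By Lemma \ref{lem:circle} and \eqref{poisson},
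\begin{equation}\label{series}
\frac{4^{m-1}(1-\rho^2)}\pi\,I(q_\omega)=\Phi(\rho)+\sum_{j\ge1}(-1)^{j-1}\rho^jD_j,
\end{equation}
where
\begin{equation}\label{Dj}
D_j:=w(mj)-2\sum_lw(l)\Re c_{j,l}=\sum_{-m\le y<mj}\beta(y)\,j\,d_j(y/j).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:bounds}]
The upper bound is contained in Proposition \ref{prop:upper}. By Lemma \ref{lem:key}, $0\le D_j\le2w(mj)$. So \eqref{series} is at least $w(0)-\sum_{j\ge1}\rho^jw(mj)$. For $\rho=w(0)/(2w(m))$, log-concavity gives $\rho^jw(mj)\le2^{-j}w(0)$. Hence $I(q_\omega)\ge0$ for all $\omega$.
\end{proof}

\begin{prop}\label{prop:crit}
Assume that $\kappa_*<\infty$ and that
\begin{equation}\label{crit}
\sum_{j=2,4,6,\dots}j^2\rho_*^{\,j-1}\beta_j(s)\le\beta(s)\qquad\text{for } s=-m,\dots,m-1 .
\end{equation}
Then $K_Q\ge0$ whenever $\rat(Q)\le\kappa_*$.
\end{prop}

\begin{proof}
The function $d_1$ is affine between consecutive integers, and $d_1(m)=0$. Hence
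\[
j\,d_1(y/j)=\sum_{s=-m}^{m-1}(j-|y-js|)_+\,d_1(s)\qquad(-m\le y<mj).
\]
From Lemma \ref{lem:key}, \eqref{betaj} and \eqref{Dj} we obtain
\[
D_1=\sum_{s=-m}^{m-1}\beta(s)d_1(s),\qquad0\le D_j\le j^2\sum_{s=-m}^{m-1}\beta_j(s)d_1(s).
\]
Take $\rho=\rho_*$ in \eqref{series} and drop the terms with odd $j\ge3$. Since $\Phi(\rho_*)=0$ and $d_1\ge0$, condition \eqref{crit} yields $I(q_\omega)\ge0$ for all $\omega$.
\end{proof}

\subsection{Verification of the criterion}

\begin{proof}[Proof of Theorem \ref{thm:explicit} iii)]
Here $\beta(s)=\binom{2m}{m+s}$ is a nonincreasing function of $|s|$. Since $|js+i|\ge|s|$ for $|i|<j$, we have $\beta_j(s)\le j^2\beta(s)$. By \eqref{ktwo}, $4\rho_*(1+\rho_*)^{-2}\le2/\sqrt{\pi m}$, so $\rho_*<0.058$ for $m\ge30$. Then $\sum_{j\text{ even}}j^4\rho_*^{\,j-1}<0.98$, and \eqref{crit} holds.
\end{proof}

From now on $k\ge3$. As $\beta$ is nondecreasing, \eqref{betaj} gives
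\begin{equation}\label{mono}
\beta_j(s)\le j^2\beta(js+j-1),\qquad\text{in particular}\quad\beta_j(s)\le j^2\beta(s)\ \text{ for } s\le-1 .
\end{equation}
Log-concavity of $w$ gives
\begin{equation}\label{lc}
\frac{w(jl)}{w(l)}\le\Big(\frac{w(2l)}{w(l)}\Big)^{j-1}\qquad(j,l\ge1).
\end{equation}

\begin{lem}\label{lem:rho}
If $\theta:=\dfrac{w(0)w(2m)}{w(m)^2}\le0.18$, then $\rho_*\le1.31\,\dfrac{w(0)}{w(m)}<1$.
\end{lem}

\begin{proof}
Let $\rho=1.31\,w(0)/w(m)$. Then $\rho\le\rho\,w(2m)/w(m)=1.31\,\theta<1$. By log-concavity the terms $\rho^jw(mj)$ decrease for $j\ge1$. Hence $\Phi(\rho)/w(0)\le1-1.31+0.18\cdot1.31^2<0$.
\end{proof}

\begin{prop}\label{prop:fixedm}
For each $m\ge3$ the assumptions of Proposition \ref{prop:crit} hold if $k$ is large enough.
\end{prop}

\begin{proof}
For fixed $l>-m$ and $k\to\infty$ we have
\begin{equation}\label{wasymp}
w(l)\sim\frac{(2k)^{l+m-1}}{(l+m-1)!},\qquad\beta(l-1)\sim w(l).
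\end{equation}
Consequently
\[
\theta\to\prod_{i=0}^{m-1}\frac{m+i}{2m+i}\le\frac5{28}<0.18,\qquad
\frac{w(0)w(3m)}{w(m)w(2m)}\to\prod_{i=0}^{m-1}\frac{m+i}{3m+i}\le\frac1{16}.
\]
For $m=3$ these bounds are checked directly. For $m\ge4$ the products are at most $\frac12(\frac23)^{m-1}$ and $2^{-m}$. For large $k$, Lemma \ref{lem:rho} thus yields
\[
\rho_*=O(k^{-m}),\qquad\rho_*\frac{w(2m)}{w(m)}\le0.236,\qquad\rho_*\frac{w(3m)}{w(2m)}\le0.1 .
\]
We verify \eqref{crit}. For $s\le-1$ it follows from \eqref{mono}. For $s\ge0$ we use $\beta_j(s)\le w(j(s+1))$ and $\beta(s)\sim w(s+1)$. If $s\le m-2$, then $\rho_*w(2s+2)/w(s+1)=O(1/k)$, and \eqref{lc} suffices. If $s=m-1$, log-concavity gives
\[
\sum_{j\text{ even}}j^2\rho_*^{\,j-1}\frac{w(jm)}{w(m)}\le0.236\sum_{j\text{ even}}j^2\,10^{2-j}<0.99 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:largem}
There is $m_0$ such that the assumptions of Proposition \ref{prop:crit} hold for all $m\ge m_0$ and all $k\ge3$.
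\end{prop}

\begin{proof}
Let $m\ge4$. The quotients $R_l:=w(l+1)/w(l)\ge1$ are nonincreasing in $l\ge0$. Put
\[
\Xi:=\prod_{i=1}^{m-1}\frac{R_i}{R_m},\qquad\text{so that}\qquad\theta\le\frac1\Xi,\quad\frac{w(1)}{w(m)}\le\frac1\Xi .
\]

\textbf{Step 1: $\Xi\to\infty$ as $m\to\infty$, uniformly in $k$.} Let $c:=m+k-1$. The function $f=(1+z)^{n-2}(1-z)^{-k}$ satisfies $(1-z^2)f'=(2c-(2m-2)z)f$, that is,
\[
(l+m)\,w(l+1)=2c\,w(l)+(l-m)\,w(l-1).
\]
Hence $R_m=c/m$, and $(m+i)R_i+(m-i)/R_i\ge2c$ for $1\le i<m$. Solving this inequality for $R_i\ge1$ and using $c\ge m+1$, we get
\[
\frac{R_i}{R_m}\ge\frac m{m+i}\bigg(1+\sqrt{1-\frac{m^2-i^2}{c^2}}\bigg)\ge1+\frac{m\big(\sqrt{i^2+2m}-i\big)-i}{(m+i)(m+1)} .
\]
For $\sqrt m\le i\le m/2$ the last numerator is at least $\frac{2m^2}{3i}-\frac{m^2}{4i}$ and the denominator is at most $2m^2$. So $R_i/R_m\ge1+\frac1{5i}$ in this range. All other factors of $\Xi$ are at least $1$, and the claim follows.

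For large $m$, Lemma \ref{lem:rho} now shows that, with $\chi:=1.31/\Xi$,
\begin{equation}\label{chi}
\rho_*\le\rho_*R_1\le\rho_*R_0\le\chi,\qquad\rho_*\frac{w(2m)}{w(m)}\le\chi .
\end{equation}

\textbf{Step 2: the polynomial part of $w$.} Keep $m$ fixed and write $w_k$ for $w$, allowing all $k\ge0$. The generating function of $w_k$ is $\big(\frac{(1+z)^2}z\big)^{m-1}\big(\frac{1+z}{1-z}\big)^k$. Logarithmic differentiation gives
\[
k\,w_{k+1}(l)=2l\,w_k(l)+(k+2m-2)\,w_{k-1}(l).
\]
The sequences $P_k(l):=w_k(l)-(-1)^kw_k(-l)$ satisfy the same recursion, with $P_0=0$ and $P_1=2^{2m-1}$. Therefore $P:=P_k$ is a polynomial of degree $k-1\ge2$ with nonnegative coefficients. For $s\ge1$ put
\[
\pi_j(s):=\beta_j(s)-(-1)^k\beta_j(-s)=j^2\int_0^\infty P''(jt)\,(1-|t-s|)_+\,dt .
\]
The quotient $\pi_j(s)/\pi_1(s)$ is the mean of $j^2P''(jt)/P''(t)$ with respect to the probability density proportional to $P''(t)(1-|t-s|)_+$. The former function is nondecreasing in $t>0$, because $P''$ has nonnegative coefficients. The densities increase with $s$ in the likelihood ratio order, because $(1-|t|)_+$ is log-concave. Hence $\pi_j(s)/\pi_1(s)$ is nondecreasing in $s\ge1$.

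\textbf{Step 3: conclusion.} Let $1\le s\le m-1$. By \eqref{mono}, $\beta_j(s)\le\pi_j(s)+j^2\beta(s)$, and also $\pi_1(s)\le2\beta(s)$. So Step 2 gives
\[
\frac{\beta_j(s)}{\beta(s)}\le j^2+2\,\frac{\pi_j(m-1)}{\pi_1(m-1)} .
\]
Here $\pi_j(m-1)\le2j^2\beta(jm-1)$. Moreover $\pi_1(m-1)\ge\frac12\beta(m-1)$, since $n\ge11$ implies
\[
\beta(1-m)\le2(n-2)\le\tfrac12\tbinom{n-2}2\le\tfrac12\beta(m-1).
\]
By log-concavity of $\beta$, the quotient $w(l)/\beta(l-1)=\sum_{i\ge1}i\,\beta(l-i)/\beta(l-1)$ is nondecreasing in $l$. With \eqref{lc} we arrive at
\[
\frac{\beta_j(s)}{\beta(s)}\le j^2+8j^2\,\frac{w(jm)}{w(m)}\le9j^2\Big(\frac{w(2m)}{w(m)}\Big)^{j-1}.
\]
For $s=0$, \eqref{mono} and the same monotonicity give $\beta_j(0)/\beta(0)\le j^2w(j)/w(1)\le j^2R_1^{j-1}$. For $s\le-1$ we have \eqref{mono}. In all cases \eqref{chi} yields
\[
\rho_*^{\,j-1}\beta_j(s)\le9j^2\chi^{j-1}\beta(s).
\]
By Step 1, $\chi\to0$ uniformly in $k$, and \eqref{crit} follows.
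\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The statement on $Q_\rho$ and the bound $\kappa\le\kappa_*$ follow from Proposition \ref{prop:upper}. For $m\ge\max\{m_0,30\}$, the converse holds in all dimensions $n\ge2m+2$, by Theorem \ref{thm:explicit} iii) and Propositions \ref{prop:crit} and \ref{prop:largem}. For each of the finitely many smaller $m$ it holds for all large $n$, by Theorem \ref{thm:explicit} i) if $m=2$ and by Propositions \ref{prop:crit} and \ref{prop:fixedm} if $m\ge3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:asymp}]
For $m=2$ we have $z_2=\pi^2$, and the claim follows from Theorem \ref{thm:explicit} i). Let $m\ge3$, $k$ large and $\rho=x\,w(0)/w(m)$ with $0\le x\le1.31$. From the term $j=1$ on, consecutive terms of the series $\Phi(\rho)$ have a quotient of modulus at most $0.236$. Hence, by \eqref{wasymp},
\[
\frac{\Phi(\rho)}{w(0)}\to(m-1)!\,E_m\Big(\frac{(2m-1)!}{(m-1)!}\,x\Big)\qquad\text{uniformly in } x\in[0,1.31].
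\]
The limit equals $1$ at $x=0$ and is negative at $x=1.31$, as in Lemma \ref{lem:rho}. It is strictly decreasing, because its derivative is an alternating series with decreasing terms and negative first term. Therefore $\rho_*\sim z_m(2k)^{-m}$, and $\kappa_*-1\sim4\rho_*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Banach} S. Banach, \"Uber homogene Polynome in $(L^2)$, \emph{Studia Math.} \textbf{7} (1938), 36--44.

\bibitem{Davies} E. B. Davies, Limits on $L^p$ regularity of self-adjoint elliptic operators, \emph{J. Differential Equations} \textbf{135} (1997), 83--102.

\bibitem{GKS} R. J. Gardner, A. Koldobsky, T. Schlumprecht, An analytic solution to the Busemann--Petty problem on sections of convex bodies, \emph{Ann. of Math.} \textbf{149} (1999), 691--703.

\bibitem{GRS} H.-Ch. Grunau, G. Romani, G. Sweers, Differences between fundamental solutions of general higher order elliptic operators and of products of second order operators, arXiv:1902.06503.

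\bibitem{Hei} O. Hein\"avaara, Tracial joint spectral measures, arXiv:2310.03227.

\bibitem{John} F. John, \emph{Plane Waves and Spherical Means Applied to Partial Differential Equations}, Interscience, New York, 1955.

\bibitem{Kol} A. Koldobsky, \emph{Fourier Analysis in Convex Geometry}, Math. Surveys Monogr. \textbf{116}, Amer. Math. Soc., Providence, 2005.

\bibitem{MN} V. G. Maz'ya, S. A. Nazarov, The vertex of a cone can be nonregular in the Wiener sense for a fourth-order elliptic equation, \emph{Math. Notes} \textbf{39} (1986), 14--16.

\bibitem{Prekopa} A. Pr\'ekopa, On logarithmic concave measures and functions, \emph{Acta Sci. Math. (Szeged)} \textbf{34} (1973), 335--343.

\bibitem{Stahl} H. R. Stahl, Proof of the BMV conjecture, \emph{Acta Math.} \textbf{211} (2013), 255--290.

\end{thebibliography}
\end{document}
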